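# On black holes in the model with multicomponent anisotropic fluid for arbitrary linear equations of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static spherically symmetric solutions with a non-degenerate horizon are classified in the model with an $m$-component anisotropic fluid of positive densities and $n-1$ Ricci-flat internal spaces. No restriction is placed on the vectors $U^s\in\mathbb R^{n+1}$ which define the equations of state. It is proved that asymptotically flat black holes exist if and only if all $U^s_1$ are natural numbers and all $U^s_0<d_0-1$, where $d_0$ is the dimension of the sphere. There is then exactly one black hole for any density amplitudes and any non-extremality parameter $\mu>0$. Its horizon is analytic, and the horizon area takes each value above an explicit threshold exactly once. A criterion for finite mass and a first law are obtained. The results remain valid when scalar fields are added.

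## 1 Introduction

Anisotropic fluids with linear equations of state reproduce many black brane metrics. In [1] Ivashchuk gave a family of such solutions under four assumptions on the vectors $U^s$:

$$U^s_0=0,\qquad U^s_1=1,\qquad (U^s,U^s)>0,\qquad \det\big((U^s,U^l)\big)\ne0 .$$

These solutions are defined up to moduli functions $H_s$, which must solve a non-linear boundary value problem. Its solvability and the smoothness of $H_s$ at the horizon are assumed there, and are checked in special cases related to Lie algebras.

Natural values of $q_s=U^s_1$ were treated for orthogonal vectors in [2]. The most general family known to us is that of [3]. It keeps $U^s_0=0$ and the linear independence of the $U^s$, and regular horizons are obtained for Lie-algebraic blocks with $q_s$ constant in each block. For $U^s_0\neq0$ there are particular exact solutions, notably those of Kiselev [4]. Bronnikov and Zaslavskii [5] showed by a local analysis that a regular horizon selects natural $q_s$. For $U_0^s=0$ and $q_s=1$ the same equations describe charged dilatonic black holes, whose thermodynamics for general couplings was studied recently by Wu and Lü [6].

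The assumption $U^s_0=0$ is essential in [1–3]. It splits off the curvature of the sphere as a Liouville equation and leaves a Euclidean Toda-like system. Without it one faces a coupled pseudo-Euclidean system.

Here we remove all four assumptions and solve the global problem. The main step is a maximum principle, which shows that every black hole follows a timelike curve in minisuperspace. On such curves the action in the Jacobi (Baierlein–Sharp–Wheeler [7]) form turns out to be convex. Convexity gives uniqueness, and the maximum principle also supplies the bounds needed for existence.

Section 2 describes the model and Section 3 states the results. Existence and uniqueness are proved in Section 4, and the statements on area and mass in Section 5. Section 6 contains examples.

## 2 The model

Consider the metric

$$g=e^{2\gamma(u)}du\otimes du+\sum_{i=0}^n e^{2\beta^i(u)}h^{[i]} \tag{2.1}$$

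on $\mathbb R_*\times S^{d_0}\times\mathbb R\times M_2\times\dots\times M_n$, where $\mathbb R_*$ is an open interval and $n\ge1$. Here $h^{[0]}$ is the metric of the unit sphere, $d_0\ge2$, $h^{[1]}=-dt\otimes dt$ and $d_1=1$. For $i\ge2$, $(M_i,h^{[i]})$ is Ricci-flat of dimension $d_i$. We write $d=d_0-1$ and $\gamma_0=\sum_{i=0}^nd_i\beta^i$.

The Einstein equations $R^M_N-\frac12\delta^M_NR=\sum_{s=1}^mT^{sM}_N$ have separately conserved sources

$$(T^{sM}_N)={\rm diag}\big(-\hat\rho^s,\ \hat p^s_0\delta^{m_0}_{k_0},\dots,\hat p^s_n\delta^{m_n}_{k_n}\big),\qquad \hat p^s_i=\Big(1-\frac{2U^s_i}{d_i}\Big)\hat\rho^s .$$

The $U^s_i$ are arbitrary real constants. Put $q_s=U^s_1$ and $\theta_s=U^s_0/d$. The conservation laws give the effective and physical densities

$$\hat\rho^s=a_s\exp(2U^s_i\beta^i-2\gamma_0),\qquad \rho^s=-\hat p^s_1=(2q_s-1)\hat\rho^s . \tag{2.2}$$

The constant amplitudes $a_s$ are the $-A_s$ of [1]. **We assume throughout that $\rho^s>0$**, that is, $(2q_s-1)a_s>0$.

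In the gauge $\gamma=\gamma_0$ the Einstein equations are equivalent to the zero-energy Lagrange equations for

$$L=\tfrac12G_{ij}\frac{d\beta^i}{du}\frac{d\beta^j}{du}-\tfrac12d_0d\,e^{2(\gamma_0-\beta^0)}+\sum_sa_se^{2U^s_i\beta^i},\qquad G_{ij}=d_i\delta_{ij}-d_id_j$$

(see [8] and Appendix A of [3]). The scalar product $(U^s,U^l)$ is taken with the inverse matrix $G^{ij}$.

To diagonalize $G_{ij}$, put $\Sigma=\sum_{i\ge2}d_i\beta^i$ and

$$x=\gamma_0-\beta^0,\qquad \nu=\beta^1+\Sigma/d_0,\qquad \phi=(\nu,\chi)\in\mathbb R^n .$$

Here $\chi\in\mathbb R^{n-1}$ is a linear function of $(\beta^2,\dots,\beta^n)$ with $|\chi|^2=\frac d{d_0}\big(\sum_{i\ge2}d_i(\beta^i)^2+\Sigma^2/d_0\big)$. Then

$$\frac d{d_0}G_{ij}\beta^i\beta^j=-x^2+|\phi|^2,\qquad U^s_i\beta^i=\theta_sx+v_s\cdot\phi,\qquad v_s=(q_s-\theta_s,\lambda_s),$$

where the vectors $\lambda_s\in\mathbb R^{n-1}$ are defined by

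$$\lambda_s\cdot\chi=\sum_{i\ge2}\Big(U^s_i-\frac{d_i}{d_0}(U^s_0+q_s)\Big)\beta^i . \tag{2.3}$$

Let $k_s=2a_s/(d_0d)$ and

$$w_s=k_se^{2(\theta_s-1)x+2v_s\cdot\phi}=\frac{2\hat\rho^se^{2\beta^0}}{d_0d},\qquad w=\sum_sw_s,\qquad\Theta=\sum_s\theta_sw_s .$$

With a dot denoting the derivative in $\tau=(d_0-1)u$, the field equations become

$$\ddot x=e^{2x}(1-\Theta),\qquad \ddot\phi=e^{2x}\sum_sw_sv_s, \tag{2.4}$$

$$\dot x^2-|\dot\phi|^2=e^{2x}(1-w). \tag{2.5}$$

The difference of the two sides of (2.5) is a first integral of (2.4). We denote by $\mathbf e$ the vector $(1,0,\dots,0)\in\mathbb R^n$.

## 3 Spherically symmetric solutions with horizon

We call a solution a *black hole* if it has the following two properties.

**(i)** In the coordinate $R$ with $dR=e^{\gamma+\beta^1}du$, the left end of $\mathbb R_*$ lies at a finite $R_h$. The functions $f=e^{2\beta^1}$ and $\beta^i$, $i\ne1$, are smooth up to $R_h$, and $f(R_h)=0<f_R(R_h)$.

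**(ii)** At the right end, with $\ell$ the proper radial distance,

$$\beta^0\to\infty,\qquad \frac{de^{\beta^0}}{d\ell}\to1,\qquad \beta^i\to0,\qquad e^{\beta^0}\frac{d\beta^i}{d\ell}\to0\qquad(i\ge1).$$

Thus (i) describes a regular non-degenerate horizon, and (ii) is asymptotic flatness without any prescribed rate of decay. Solutions that differ by a change of the radial variable are identified.

Let $\mathcal A$ be the horizon value of $e^{\gamma_0-\beta^1}$. This is the horizon area per unit volume of $S^{d_0}\times M_2\times\dots\times M_n$. Define

$$\alpha=\frac d{d_0}\ln\mathcal A=(x-\nu)\big|_{R_h},\qquad T_H=\frac{f_R(R_h)}{4\pi},\qquad \mu=\frac{2\pi T_H\mathcal A}{d}. \tag{3.1}$$

For the solutions of [1–3], $\mu$ is the usual non-extremality parameter.

The threshold for the area is algebraic. Let $\Omega$ be the polytope of vectors $\omega\in\mathbb R^m$ with

$$\omega_s\ge0,\qquad\sum_s\omega_s=1,\qquad\sum_s\omega_s\lambda_s=0,\qquad \omega_s=0\ \text{ whenever } q_s\neq1 .$$

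When all $\theta_s<1$ we put

$$\bar\alpha(\omega)=\frac{\sum_s\omega_s\ln(k_s/\omega_s)}{2\sum_s\omega_s(1-\theta_s)},\qquad \alpha_0=\max_{\omega\in\Omega}\bar\alpha(\omega),\qquad\mathcal A_0=e^{d_0\alpha_0/d}. \tag{3.2}$$

Terms with $\omega_s=0$ are omitted. If $\Omega$ is empty, then $\alpha_0=-\infty$ and $\mathcal A_0=0$.

**Theorem 1.** *Fix any $m$, any vectors $U^s$, and any amplitudes $a_s$ giving positive densities.*

*(a) A black hole can exist only if*

$$U^s_1\in\{1,2,3,\dots\},\qquad U^s_0<d_0-1,\qquad s=1,\dots,m. \tag{3.3}$$

*(b) If (3.3) holds, there is exactly one black hole for each $\mu>0$. Its metric is analytic at the horizon.*

*(c) The map $\mu\mapsto\mathcal A$ is an increasing homeomorphism of $(0,\infty)$ onto $(\mathcal A_0,\infty)$.*

The first condition in (3.3) is the rule of [2, 5]. Formula (3.2) is an analogue of the attractor value of the area [9].

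In the Einstein frame of the $(2+d_0)$-dimensional section, the lapse is $e^\nu$ and the areal radius $r$ obeys $r^d=e^{x-\nu}$. The mass parameter $\mathcal M$ is the limit of $\dot\nu$ at infinity. When it is finite, $e^{2\nu}=1-2\mathcal Mr^{-d}+o(r^{-d})$. Put $\mathcal E_s=\int e^{2x}w_s\,d\tau$, integrated over the exterior.

**Theorem 2.** *Assume (3.3). Then $\mathcal M=\mu+\sum_s(q_s-\theta_s)\mathcal E_s$, and $\mathcal M$ is finite if and only if $U^s_0<d/2$ for all $s$. In that case*

$$W=\mu+\sum_s(1-\theta_s)\mathcal E_s$$

*is a convex $C^1$ function of $(\alpha,\ln a_1,\dots,\ln a_m)$ on the domain $\alpha>\alpha_0$, and*

$$\delta W=\mu\,\delta\alpha+\tfrac12\sum_s\mathcal E_s\,\delta\ln a_s . \tag{3.4}$$

*If moreover all $q_s=1$, then $W=\mathcal M$. For fixed $a_s$ there is then a number $\mathcal M_0$ such that each mass $\mathcal M>\mathcal M_0$ belongs to exactly one black hole, and no black hole has $\mathcal M\le\mathcal M_0$.*

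With the entropy $S=2\pi\mathcal A$ one has $d_0\mu\,\delta\alpha=T_H\delta S$, so (3.4) is the first law. For $U^s_0=0$ and $q_s=1$, the first law and the formula for $\mathcal M$ are the familiar relations for dilatonic black holes (see [6]).

**Remark 1 (scalar fields).** The inclusion of scalar fields was posed as an open problem in [1]. Add fields $\varphi\in\mathbb R^N$ with stress tensor $\partial^M\varphi\cdot\partial_N\varphi-\frac12\delta^M_N(\partial\varphi)^2$, coupled to the fluid through constant vectors $b^s$:

$$\Box\varphi=2\sum_sb^s\hat\rho^s,\qquad\nabla_MT^{sM}_N=-2\hat\rho^s\,b^s\cdot\partial_N\varphi .$$

Then (2.2) acquires the factor $e^{2b^s\cdot\varphi}$. Equations (2.4), (2.5) keep their form if $\sqrt{d/d_0}\,\varphi$ is appended to $\chi$ and $\sqrt{d_0/d}\,b^s$ to $\lambda_s$. Impose on $\varphi$ the same boundary conditions as on $\beta^i$, $i\ge2$. Both theorems then hold with the same proofs.

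**Remark 2.** Positivity of the densities cannot be dropped. The one-component solution of [1] has $H=1+P_1z$ with $P_1(P_1+2\mu)=-\bar B_1$. For $0<\bar B_1<\mu^2$ the density is negative and both roots $P_1$ give black holes.

## 4 Existence and uniqueness

### 4.1 Necessary conditions

Consider a black hole. By (i), its metric extends smoothly to the horizon in Eddington–Finkelstein coordinates. Hence the $tt$-component of the mixed Einstein tensor, which equals $-\sum_s\rho^s$, is smooth at $R_h$.

By (2.2), $\rho^s$ is $(R-R_h)^{q_s-1}$ times a smooth positive function. Suppose some $q_s$ is not a natural number, and let $q$ be the least such value. Subtracting the terms with natural $q_s$ leaves a smooth function asymptotic to $c(R-R_h)^{q-1}$ with $c>0$. This contradicts Taylor's formula. So all $q_s$ are natural, all $a_s>0$, and $w$ is bounded near the horizon.

Next, $d/d\tau=d^{-1}e^{\gamma_0+\beta^1}d/dR$. Therefore $\tau\to-\infty$ at the horizon, while $\dot\beta^1\to\mu$ and $\dot\beta^i\to0$ for $i\ne1$. Equivalently,

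$$x\to-\infty,\qquad\dot x\to\mu,\qquad\dot\phi\to\mu\mathbf e . \tag{4.1}$$

Since $e^{\beta^0}d/d\ell=(d_0-1)e^{-x}d/d\tau$, condition (ii) is equivalent to

$$x\to\infty,\qquad\phi\to0,\qquad e^{-x}\dot x\to1,\qquad e^{-x}\dot\phi\to0 . \tag{4.2}$$

By (2.5), $w\to0$ at infinity. As $w_s=k_se^{2(\theta_s-1)x+o(1)}>0$, every $\theta_s<1$. This proves Theorem 1(a).

From now on (3.3) is assumed. Fix $\epsilon\in(0,\frac12)$ with $\epsilon\le1-\theta_s\le1/\epsilon$ for all $s$, and put

$$J=w-\Theta=\sum_s(1-\theta_s)w_s\ge0 .$$

In Lemmas 1 and 2 we also allow $k_s=0$.

### 4.2 A maximum principle

**Lemma 1.** *Let $(x,\phi)$ solve (2.4) on $(-\infty,\tau_+)$, either as written or with $\Theta$ replaced by $\Theta/\max(1,w)$. If $w$ is bounded and $w\to0$ as $\tau\to\tau_+$, then $w<1$ everywhere.*

*Proof.* Differentiate $w$ twice and drop the non-negative terms quadratic in the velocities:

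$$\ddot w\ge-2J\ddot x+2e^{2x}\Big|\sum_sw_sv_s\Big|^2 .$$

The first component of $\sum_sw_sv_s$ is $\sum_s(q_s-\theta_s)w_s\ge J$. Hence $\ddot w\ge2J(e^{2x}J-\ddot x)$.

For the unmodified system $\ddot x=e^{2x}(1-w+J)$, so

$$\ddot w\ge2e^{2x}J\,(w-1). \tag{4.3}$$

For the modified system $\ddot x=e^{2x}J/w$ wherever $w>1$, and there $\ddot w\ge2e^{2x}J^2(1-1/w)$. In both cases $w$ is convex on each component $(\tau_1,\tau_2)$ of the set $\{w>1\}$.

Since $w\to0$ at the right end, $\tau_2<\tau_+$ and $w(\tau_2)=1$. If $\tau_1$ is finite, then $w(\tau_1)=1$ and convexity gives $w\le1$ on the component. If $\tau_1=-\infty$, a bounded convex function is non-decreasing there, and again $w\le1$. So the set $\{w>1\}$ is empty.

The modification is therefore inactive, and (4.3) holds everywhere. By the strong maximum principle the non-negative function $1-w$ is either positive or identically zero. The latter contradicts $w\to0$. ∎

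For a black hole, Lemma 1 and (2.5) give $\dot x>|\dot\phi|$. So $x\in\mathbb R$ can serve as the independent variable, and a prime will denote $d/dx$. By (2.4), (4.1) and (4.2), the functions $P=\dot x$, $Q=\dot\phi$ and $\phi$ satisfy

$$\begin{aligned}
P(x)^2&=\mu^2+2\int_{-\infty}^xe^{2y}(1-\Theta)\,dy,\\
Q(x)&=\mu\mathbf e+\int_{-\infty}^x\frac{e^{2y}}P\sum_sw_sv_s\,dy,\\
\phi(x)&=-\int_x^\infty\frac QP\,dy .
\end{aligned} \tag{4.4}$$

For $\mu\ge0$, an *admissible solution* will mean a continuous solution of (4.4) with $P>0$ and $w<1$.

For an admissible solution, $1-\Theta=(1-w)+J$ lies in $[\epsilon,1/\epsilon]$. Hence

$$\mu^2+\epsilon e^{2x}\le P^2\le\mu^2+e^{2x}/\epsilon . \tag{4.5}$$

In the variable $\tau=-\int_x^\infty dy/P\in(-\infty,0)$ it solves (2.4). The first integral vanishes, as one sees by letting $x\to-\infty$. Thus (2.5) holds, and

$$P^2(1-|\phi'|^2)=e^{2x}(1-w),\qquad|\phi'|<1 . \tag{4.6}$$

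**Lemma 2.** *Admissible solutions obey*

$$|\phi|+|\phi'|+w\le Ce^{-2\epsilon x}\qquad(x\ge0), \tag{4.7}$$

$$\mu|P-\mu|+\mu|Q-\mu\mathbf e|+\mu^2|\phi'-\mathbf e|\le Ce^{2x}\qquad(x\le0), \tag{4.8}$$

*where $C$ is uniform for bounded $\mu$ and $k_s$.*

*Proof.* For $\mu>0$, (4.8) follows from (4.4) because $w<1$ and $P\ge\mu$. For $\mu=0$ it is trivial.

For $x\ge0$ use (4.5) and the inequality $\xi e^{2\xi}\ge-1$:

$$(\phi\cdot Q)'=\frac{|Q|^2}P+\frac1P\sum_sk_se^{2\theta_sx}(v_s\cdot\phi)e^{2v_s\cdot\phi}\ge-Ce^{(1-2\epsilon)x}.$$

Integrate from $0$, use $|Q(0)|<P(0)\le C$, and divide by $P$. This gives

$$(|\phi|^2)'\ge-C|\phi(0)|e^{-x}-Ce^{-2\epsilon x}.$$

Since $\phi(\infty)=0$, we get $|\phi(x)|^2\le C|\phi(0)|+C$ for $x\ge0$. Setting $x=0$ bounds $\phi(0)$, and so $\phi$ is bounded for $x\ge0$. Then $w\le Ce^{-2\epsilon x}$, and (4.4) gives $|Q|\le Ce^{(1-2\epsilon)x}$. The estimates for $\phi'=Q/P$ and for $\phi$ follow. ∎

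### 4.3 Regularity of the horizon

**Lemma 3.** *Let $\Phi(F,Z)$ be analytic near $(0,Z_h)$. For small $F>0$ the equation $(FZ_F)_F=\Phi(F,Z)$ has exactly one solution with $Z\to Z_h$ as $F\to+0$. This solution is analytic at $F=0$.*

*Proof.* Along such a solution $\Phi$ is bounded, so $FZ_F$ has a limit. The limit is zero because $Z$ is bounded. Hence the problem is equivalent to

$$Z(F)=Z_h+F\int_0^1\ln(1/\xi)\,\Phi\big(\xi F,Z(\xi F)\big)\,d\xi .$$

For small $\delta$ the right side is a contraction on a ball around $Z_h$. This holds both for continuous functions on $[0,\delta]$ and for bounded holomorphic functions on a slightly larger disc. The two fixed points coincide on $[0,\delta]$. ∎

Take an admissible solution with $\mu>0$. By (4.6) and (4.7) it satisfies (4.2), that is, (ii).

To check (i), put $F=e^{2\mu\tau}$ and $Z=(x-\mu\tau,\ \phi-\mu\tau\mathbf e)$. By (4.8), $Z$ has a finite limit as $F\to0$. Now $e^{2x}$ is $F$ times an entire function of $Z$, and $e^{2x}w_s$ is $F^{q_s}$ times an entire function of $Z$. Also $\ddot Z=4\mu^2F(FZ_F)_F$. Since the $q_s$ are natural, Lemma 3 applies to (2.4), and $Z$ is analytic at $F=0$.

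The direction $(x,\phi)=(1,\mathbf e)$ corresponds to $\beta^i=\delta^i_1$. Hence $\beta^1-\frac12\ln F$ and $\beta^i$, $i\ne1$, are analytic in $F$. The derivative $dR/dF=e^{\gamma_0+\beta^1}/(2\mu\,d\,F)$ is analytic and positive at $F=0$. So (i) holds with analytic functions, and the parameter (3.1) equals $\lim\dot\beta^1=\mu$.

*Black holes with parameter $\mu>0$ are therefore the same as admissible solutions of (4.4).*

### 4.4 Existence

We use the Leray–Schauder theorem [10, Theorem 11.6]. Let $\mathcal B$ be a Banach space and $T:\mathcal B\times[0,1]\to\mathcal B$ a continuous compact map with $T(\cdot,0)=0$. If the solutions of $\eta=T(\eta,\sigma)$, $0\le\sigma\le1$, are uniformly bounded, then $T(\cdot,1)$ has a fixed point.

Fix $\mu>0$. The vacuum solution of (4.4) is $\phi_0=-\operatorname{arsinh}(\mu e^{-x})\,\mathbf e$. Let $\mathcal B=C([-\infty,\infty],\mathbb R^n)$. Given $(\eta,\sigma)$, compute $w_s$ from $\phi=\phi_0+\eta$, with $\sigma k_s$ in place of $k_s$. Define $P$ by the first line of (4.4), with $\Theta/\max(1,w)$ in place of $\Theta$. Define $Q$ by the second line, and set

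$$T(\eta,\sigma)(x)=-\int_x^\infty\frac QP\,dy-\phi_0(x).$$

The truncation guarantees (4.5), and $T(\eta,0)=0$.

Let $\eta$ range over a bounded set. For $x\le0$ we have $\phi=x\mathbf e+O(1)$, so $w_s=O(e^{2(q_s-1)x})=O(1)$. It follows that $Q/P$ and $\phi_0'$ both equal $\mathbf e+O(e^{2x})$. For $x\ge0$ we have $w=O(e^{-2\epsilon x})$, and both $Q/P$ and $\phi_0'$ are $O(e^{-2\epsilon x})$. Thus

$$|T(\eta,\sigma)'|\le Ce^{-2\epsilon|x|},\qquad T(\eta,\sigma)(\infty)=0 .$$

So $T$ maps into $\mathcal B$. It is compact by the Arzelà–Ascoli theorem and continuous by dominated convergence.

A fixed point of $T(\cdot,\sigma)$ solves the modified system of Lemma 1, with $w$ bounded and tending to zero at infinity. Hence $w<1$, and the fixed point is an admissible solution with amplitudes $\sigma k_s$. By (4.7), $\eta$ is uniformly bounded for $x\ge0$. By (4.8), $|\eta'|\le Ce^{2x}$ for $x\le0$. The Leray–Schauder theorem now gives an admissible solution for $\sigma=1$.

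### 4.5 Uniqueness

Introduce the Jacobi Lagrangian

$$\mathcal L=-e^x\sqrt{(1-w)(1-|\phi'|^2)} .$$

Take two admissible solutions, with parameters $(\mu,k_s)$ and $(\tilde\mu,\tilde k_s)$. Write $\Delta\phi=\tilde\phi-\phi$, and similarly for other differences. The inequality between the arithmetic and geometric means gives

$$-\tilde{\mathcal L}\le\tfrac12\Big[\frac{e^{2x}}P(1-\tilde w)+P(1-|\tilde\phi'|^2)\Big].$$

By (4.6), the same relation without tildes is an equality. Subtract the two, and use $\tilde w_s-w_s\ge w_s(2v_s\cdot\Delta\phi+\Delta\ln k_s)$ together with (4.4). The result is

$$\tilde{\mathcal L}-\mathcal L\ \ge\ (Q\cdot\Delta\phi)'+\frac P2|\Delta\phi'|^2+\frac{e^{2x}}{2P}\sum_sw_s\,\Delta\ln k_s . \tag{4.9}$$

Now let $\tilde k_s=k_s$. Adding (4.9) to the inequality with the two solutions exchanged gives

$$(\Delta Q\cdot\Delta\phi)'\ge\tfrac12(P+\tilde P)|\Delta\phi'|^2 . \tag{4.10}$$

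**The boundary term at infinity.** The momentum $Q$ may be unbounded, so this term needs an argument. Put $\psi=e^{-x}Q$ and $\Gamma=e^{-x}P=(1-w+|\psi|^2)^{1/2}$. Both solutions obey the same system

$$\phi'=\psi/\Gamma,\qquad\psi'=-\psi+\Gamma^{-1}\sum_sw_sv_s ,$$

and $\phi,\psi=O(e^{-2\epsilon x})$ by (4.7). Let $E=|\Delta\phi|+|\Delta\psi|$. For large $x$ the mean value theorem gives

$$\Delta\phi'=\Delta\psi+O(e^{-2\epsilon x}E),\qquad\Delta\psi'=-\Delta\psi+O(e^{-2\epsilon x}E).$$

Suppose $E=O(e^{-\delta x})$ with $\delta>0$, and let $\delta_1=\min(\delta+2\epsilon,\frac34)$. The second equation gives $\Delta\psi=O(e^{-\delta_1x})$. The first, integrated from infinity, gives the same bound for $\Delta\phi$. After finitely many steps $E=O(e^{-3x/4})$. Hence $\Delta Q\cdot\Delta\phi=e^x\Delta\psi\cdot\Delta\phi\to0$.

**The boundary term at the horizon.** Let $\mu,\tilde\mu>0$. By (4.8), as $x\to-\infty$ we have $\Delta Q\to\Delta\mu\,\mathbf e$ and $\Delta\nu\to-\Delta\alpha$, while $\Delta\chi$ stays bounded. Integrating (4.10) over $\mathbb R$, we obtain

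$$\Delta\mu\,\Delta\alpha\ \ge\ \frac12\int_{-\infty}^\infty(P+\tilde P)\,|\Delta\phi'|^2dx . \tag{4.11}$$

If $\Delta\mu=0$, then $\Delta\phi'=0$, and so $\Delta\phi=0$. The function $\phi$ determines $P$ through (4.6), and hence the metric. This completes the proof of Theorem 1(b).

If $\Delta\mu\ne0$, the two functions $\phi$ differ, because $\mu=P(-\infty)$. So (4.11) also shows that $\alpha$ is strictly increasing in $\mu$.

Uniqueness holds for $\mu=0$ as well. In that case $\Delta Q=O(e^x)$ and $\Delta\phi=O(|x|)$ as $x\to-\infty$, so the boundary term vanishes.

## 5 Horizon area and mass

### 5.1 The extremal limit

Let the parameters of a sequence of black holes converge to $\mu\ge0$ and $k_s>0$. By (4.6) and (4.7), a subsequence of the functions $\phi$ converges locally uniformly. The bounds $w<1$, (4.5) and (4.7) allow us to pass to the limit in (4.4). The limit has $w\le1$, so it is admissible by Lemma 1.

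In particular an admissible solution with $\mu=0$ exists; we call it *extremal*. By uniqueness, $\phi$, $P$ and $Q$ depend continuously on $(\mu,k_s)$ for $\mu\ge0$, pointwise in $x$. For $\mu>0$ the quantity

$$\alpha=-\nu(0)-\int_{-\infty}^0(1-\nu')\,dx$$

is also continuous, by (4.8).

### 5.2 Proof of Theorem 1(c)

It remains to find the limits of the increasing function $\alpha(\mu)$.

**Large $\mu$.** Since $q_s>\theta_s$, (4.4) gives $\nu'\ge\mu/P$. By (4.5), $-\nu\ge\operatorname{arsinh}(\sqrt\epsilon\,\mu e^{-x})$. Hence $\alpha\ge\ln(2\sqrt\epsilon\,\mu)$, which tends to infinity with $\mu$.

**Lower bound as $\mu\to0$.** For $\omega\in\Omega$ the definition of $w_s$ gives the identity

$$\sum_s\omega_s\ln\frac{w_s}{\omega_s}=2\Big(\sum_s\omega_s(1-\theta_s)\Big)\big[\bar\alpha(\omega)-(x-\nu)\big]. \tag{5.1}$$

By Jensen's inequality the left side is at most $\ln w<0$. Hence $\alpha(\mu)\ge\alpha_0$ for all $\mu>0$.

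**Upper bound as $\mu\to0$.** Along every admissible solution $x-\nu$ increases, because $|\phi'|<1$. So $\alpha(\mu)\le x-\nu(x)$ for each $x$. Letting first $\mu\to0$ and then $x\to-\infty$ gives $\alpha(+0)\le\alpha_*$, where $\alpha_*$ is the limit of $x-\nu$ for the extremal solution. We show that $\alpha_*\le\alpha_0$, and may assume that $\alpha_*$ is finite.

For the extremal solution $1-\nu'$ is then integrable on $(-\infty,0)$. So is $|\phi'-\mathbf e|^2$, which is at most $2(1-\nu')$. Choose $x_j\to-\infty$ such that each $w_s(x_j)$ converges to some $\omega_s\ge0$. For every $y\in\mathbb R$,

$$\phi(x_j+y)-\phi(x_j)\to y\,\mathbf e,\qquad w_s(x_j+y)\to\omega_se^{2(q_s-1)y}.$$

These limits of $w_s$ are at most $1$ for all $y$, so $\omega_s=0$ whenever $q_s>1$. Thus $w_s(x_j+y)\to\omega_s$. Dominated convergence in the first two lines of (4.4), with $\mu=0$, gives

$$\phi'(x_j+y)\to\frac{\sum_s\omega_sv_s}{1-\sum_s\omega_s\theta_s}.$$

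This constant vector must equal $\mathbf e$. Its first component gives $\sum_s\omega_s=1$, and the others give $\sum_s\omega_s\lambda_s=0$. So $\omega\in\Omega$.

For this $\omega$ the left side of (5.1) tends to zero along $x_j$. Hence $\alpha_*=\bar\alpha(\omega)\le\alpha_0$. Therefore $\alpha(+0)=\alpha_0$, and Theorem 1 is proved. ∎

### 5.3 Proof of Theorem 2

We have $\mathcal E_s=\int e^{2x}w_sP^{-1}dx$, so the formula for $\mathcal M$ is the first component of the second line of (4.4). The integrand is $O(e^x)$ at $-\infty$ and is asymptotic to $k_se^{(2\theta_s-1)x}$ at $+\infty$. This gives the criterion $\theta_s<\frac12$.

Assume this criterion. By dominated convergence, $\mathcal E_s$ is continuous in the parameters for $\mu\ge0$. At infinity $Q$ is bounded and $P^2-e^{2x}=o(e^x)$, so $P-e^x\to0$. By (4.6) and (4.4),

$$\mathcal L=-\frac{e^{2x}(1-w)}P=-P'+\frac{e^{2x}J}P,\qquad\text{hence}\qquad\int_{-\infty}^\infty(\mathcal L+e^x)\,dx=W .$$

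Integrating (4.9) for any two black holes gives

$$\Delta W\ge\mu\,\Delta\alpha+\tfrac12\sum_s\mathcal E_s\,\Delta\ln a_s . \tag{5.2}$$

The domain $\alpha>\alpha_0$ is open and convex, because $\alpha_0$ is either identically $-\infty$ or the maximum of a compact family of affine functions of the $\ln a_s$. By (5.2), $W$ has a supporting hyperplane at every point of this domain, so it is convex.

The function $\alpha(\mu,a_s)$ is continuous and strictly increasing in $\mu$. Hence $\mu$ and $\mathcal E_s$ are continuous functions of $(\alpha,\ln a_s)$. Combining (5.2) with the inequality for the exchanged pair now shows that $W$ is $C^1$ and obeys (3.4).

If all $q_s=1$, then $\mathcal M=W$. For fixed $a_s$ it is continuous and strictly increasing in $\mu$, and $\mathcal M\ge\mu$. Its range is therefore $(\mathcal M_0,\infty)$, where $\mathcal M_0$ is the mass of the extremal solution. ∎

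## 6 Examples

### 6.1 Moduli functions

Let all $U^s_0=0$. Then $e^x=\mu/\sinh(\mu|\tau|)$. Put $F=e^{2\mu\tau}=1-2\mu z$ and

$$\ln H_s=|v_s|^2\int_\tau^0d\tau_1\int_{-\infty}^{\tau_1}e^{2x}w_s\,d\tau_2,\qquad\text{so that}\qquad\phi=\mu\tau\mathbf e-\sum_s\frac{v_s}{|v_s|^2}\ln H_s .$$

These functions obey the master equations of [1, 3],

$$\frac d{dz}\Big(\frac F{H_s}\frac{dH_s}{dz}\Big)=-k_s|v_s|^2F^{q_s-1}\prod_lH_l^{-A_{sl}},\qquad A_{sl}=\frac{2v_s\cdot v_l}{|v_l|^2}. \tag{6.1}$$

Conversely, take a positive solution of (6.1) with $H_s=1$ at $z=0$ and finite positive limits $H_{s0}$ at $F=0$. By Lemma 3 it is analytic at $F=0$, and it defines a black hole through the same formula for $\phi$. So this boundary value problem has exactly one solution for any natural $q_s$, even if the matrix $A$ is degenerate. The regularity condition imposed in [1, 3] holds automatically.

As an explicit case, let $m=2$ and let $A$ be the Cartan matrix of $\mathbf A_2$. For $n\ge3$ such vectors $v_1,v_2$ exist for all $q_1,q_2$, whereas the $\mathbf A_2$ black holes of [3] have $q_1=q_2$. Define

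$$\mathcal P_1(F)=1-\frac{c_1}{q_1^2}F^{q_1}+\frac{c_1c_2}{q_2^2(q_1+q_2)^2}F^{q_1+q_2},\qquad c_s=\frac{k_s|v_s|^2}{4\mu^2}\prod_lH_{l0}^{-A_{sl}},$$

and let $\mathcal P_2$ be obtained by exchanging the indices. Direct substitution gives $(F\partial_F)^2\ln\mathcal P_1=-c_1F^{q_1}\mathcal P_2/\mathcal P_1^2$, and likewise for $\mathcal P_2$. By Lemma 3, $H_s=H_{s0}\mathcal P_s(F)$. So the moduli functions are polynomials of degree $q_1+q_2$. Up to signs, they are the known radial solutions of the Toda system with a singular source [11].

### 6.2 Kiselev-type solutions

Let $q_s=1$ and $\lambda_s=0$ for all $s$, with $\theta_s\ne\frac12$. The black hole is the higher-dimensional form of the solution of [4]:

$$g=\frac{dr\otimes dr}f+r^2h^{[0]}-f\,dt\otimes dt+\sum_{i\ge2}h^{[i]},\qquad f=1-\frac{c}{r^d}+\sum_s\frac{k_s\,r^{2d(\theta_s-1)}}{1-2\theta_s}.$$

Formula (3.2) reduces to $\sum_sk_se^{2(\theta_s-1)\alpha_0}=1$, which is the condition for a double zero of $f$. Here $(U^s,U^s)=\frac d{d_0}(1-2\theta_s)$. Thus the range $\frac12<\theta_s<1$ gives black holes with timelike vectors $U^s$ and infinite mass.

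### 6.3 A deformed $M2$–$M5$ analogue

Take $d_0=2$, $d_2=2$, $d_3=5$, so that the total dimension is eleven. Let

$$U^1=\big(\theta_1,\ 1,\ 2+\theta_1,\ \tfrac52\theta_1\big),\qquad U^2=\big(\theta_2,\ 1,\ \theta_2,\ 5+\tfrac52\theta_2\big).$$

For $\theta_1=\theta_2=0$ this is the $\mathbf A_2$ dyon of [1]. For other values it lies outside the families of [1–3].

By (2.3), $\lambda_2=-\lambda_1\ne0$, so $\Omega$ is the single point $(\frac12,\frac12)$. Black holes exist exactly when $\theta_1,\theta_2<1$, and there is one for each

$$\mathcal A>\mathcal A_0=(4a_1a_2)^{1/(2-\theta_1-\theta_2)} .$$

At $\theta_1=\theta_2=0$ this gives $\mathcal A_0=2\sqrt{a_1a_2}$, the area of the near-horizon solution in [1].

### 6.4 The Hawking temperature

For every black hole of Theorem 1, $T_H=d\,\mu/(2\pi\mathcal A)$. If $\Omega$ is non-empty, then

$$T_H\sim\frac{d\,\mu}{2\pi\mathcal A_0}\qquad(\mu\to0),$$

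so the extremal limit has zero temperature and non-zero entropy. This happens exactly when the origin lies in the convex hull of the vectors $\lambda_s$ with $q_s=1$. In all other cases the entropy tends to zero.

## 7 Conclusions

Within the ansatz (2.1), we have classified the asymptotically flat solutions with a non-degenerate horizon for all linear equations of state and positive densities. They exist precisely under conditions (3.3). They are labelled by the amplitudes $a_s$ and by either $\mu>0$ or the area $\mathcal A>\mathcal A_0$. No integrability, orthogonality or linear independence is needed, and scalar fields may be included.

Two questions are left open. The extremal solution exists and is unique among admissible solutions, but we have not determined when it has a smooth degenerate horizon. When some $q_s>1$, the monotone quantity is $W$, and we do not know whether the mass alone still determines the black hole for fixed $a_s$.
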